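# Admissibility of rules is undecidable in the basic substructural logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rybakov proved that admissibility of inference rules in intuitionistic logic is decidable. We show that this fails in every weaker logic obtained by deleting structural rules from Gentzen's calculus. In particular it fails in $\mathsf{FL}_{ew}$, although derivability of rules and unifiability are decidable there. It also fails in the $k$-potent logics $\mathsf{FL}^k_{ew}$ for every $k\ge2$, which answers a question of Bezhanishvili, Galatos and Spada, and in multiplicative-additive linear and affine logic.

## 1. Introduction

A rule is *admissible* in a logic if every substitution that turns its premises into theorems also turns its conclusion into a theorem. Algebraically, the admissible rules are the quasi-equations true in the free algebra on countably many generators.

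### Previous results

Rybakov [20] proved that admissibility is decidable in intuitionistic logic $\mathsf{IPC}$ and in many transitive modal logics. Ghilardi [8] reproved the intuitionistic result through unification, and Iemhoff [12] proved that the Visser rules form a basis. Jeřábek [13] obtained both decidability and bases from canonical rules.

Bezhanishvili, Galatos and Spada [2] developed canonical formulas for the logics
$$\mathsf{FL}^k_{ew}=\mathsf{FL}_{ew}+(x^k=x^{k+1}).$$
Their last open problem asks whether this approach to admissibility extends to $\mathsf{FL}^k_{ew}$ and related substructural logics.

Admissibility is known to be decidable for some strong substructural logics, such as Łukasiewicz logic [14] and logics given by finitely many finite algebras [16]. The universal theory of free lattices is also decidable [18].

On the negative side, Chagrov [4] constructed a decidable modal logic with undecidable admissibility. Wolter and Zakharyaschev [21] proved undecidability for $\mathsf K$ with the universal modality, and Pawlowski [19] recently proved it for $\mathsf K$ itself. In $\mathsf{FL}_c$, even theoremhood is undecidable [5]. Derivability from assumptions is undecidable in $\mathsf{FL}$ and $\mathsf{FL}_e$ (see [7, 15]), but this does not settle admissibility.

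To my knowledge, the problem was open for each of $\mathsf{FL}$, $\mathsf{FL}_e$, $\mathsf{FL}_w$, $\mathsf{FL}_{ec}$, $\mathsf{FL}_{ew}$ and $\mathsf{FL}^k_{ew}$ with $k\ge 2$.

### New results

**Main Theorem.** *For $S\subseteq\{e,c,w\}$, admissibility in $\mathsf{FL}_S$ is decidable if and only if $\mathsf{FL}_S=\mathsf{IPC}$, that is, $c,w\in S$. For $k\geq 1$, admissibility in $\mathsf{FL}^k_{ew}$ is decidable if and only if $k=1$.*

Given [5] and [20], this follows from four theorems.

**Theorem A.** *Let $\mathsf L$ be $\mathsf{FL}_{ec}$, or an extension of some $\mathsf{FL}^k_{ew}$ by equations in $\cdot,\vee,1$ that does not prove $x\le x^2$. Then admissibility in $\mathsf L$ is undecidable, already for rules in nine variables.*

Equations in $\cdot,\vee,1$ are the algebraic form of structural rules. So among the consistent $k$-potent structural extensions of $\mathsf{FL}_{ew}$, only $\mathsf{IPC}$ has decidable admissibility.

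**Theorem B.** *Admissibility is undecidable in $\mathsf{FL}_{ew}$, in $\mathsf{FL}_e$, and in classical multiplicative-additive linear logic $\mathsf{MALL}$ with or without weakening. This holds already for rules consisting of inequalities between terms in $\cdot$ and $\vee$.*

**Theorem C.** *Admissibility is undecidable in $\mathsf{FL}_w$.*

Let $\mathsf{RW}^t$ be contraction-free relevance logic with constants, that is, the logic of distributive involutive commutative residuated lattices.

**Theorem D.** *Unifiability and admissibility are undecidable in every logic between $\mathsf{FL}$ and $\mathsf{RW}^t$.*

### Methods

The proofs in [19, 21] show that unifiability is undecidable. That route is closed in the presence of weakening, where a formula is unifiable exactly when it is classically satisfiable. In Theorems A–C, the structure that supports the encoding must therefore come from the *unprovability of the conclusion* under an unknown substitution. We obtain it from a gluing construction in Theorem A, and from a smallest unprovable sequent in Theorems B and C.

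Several ideas are borrowed.

- Making a unifier select the first failing instance from a finite list is used in [19, 21].
- Gluing is an algebraic form of the Kleene slash; compare [11].
- The six-part arrangement in Theorem B is adapted from Gimbert's work on distributed games [9].
- The zero tests in Theorem D follow [15].

## 2. Conventions

We use [7] for background. Formulas are built from $\wedge,\vee,\cdot,\backslash,/,1,0$. With exchange, both divisions are written $\to$. Weakening means left and right weakening, so it makes $1$ the greatest element and $0$ the least.

A formula $\varphi$ is a theorem when $1\le\varphi$ in the free algebra. In a rule, $A\le B$ stands for the formula $A\backslash B$, and $A=B$ stands for two inequalities. A *unifier* of a finite set of formulas is a substitution that makes all of them theorems.

## 3. The $k$-potent logics and $\mathsf{FL}_{ec}$

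Fix $\mathsf L$ as in Theorem A. We call the case $\mathsf L\supseteq\mathsf{FL}^k_{ew}$ the *integral case*; there $k\ge2$. For $\mathsf{FL}_{ec}$ put $k=2$.

In both cases the element
$$!a=(a\wedge1)^k$$
is idempotent. Congruences of $\mathsf L$-algebras correspond to *filters*, which are up-sets that contain $1$ and are closed under $\wedge$ and $\cdot$. The filter generated by $a$ is ${\uparrow}\,!a$. Modulo this filter, $b\le c$ holds exactly when $!a\cdot b\le c$.

We reduce from the following result.

**Freese's theorem [6].** *It is undecidable whether an inequality $u\le v$ between lattice terms in five variables holds in all modular lattices.*

### 3.1 Two constructions

Let $M$ be a bounded lattice with top $\top$. Define a commutative residuated lattice $Q(M)$ with unit $1$ as follows.

- **Integral case.** Add a new element $1$ above $M$, and write $\bot$ for the bottom of $M$. Any product of two elements of $M$ is $\bot$. For $x\in M$, the residual $x\to y$ is $1$ if $x\le y$, and $\top$ otherwise.
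- **Case $\mathsf{FL}_{ec}$.** Add new elements $\bot<1$ below $M$. The element $\bot$ is absorbing, and any product of two elements of $M$ is $\top$. Then $\bot\to y=x\to\top=\top$. For $x\in M$ and $y\ne\top$, the residual $x\to y$ is $1$ if $x\le y$, and $\bot$ otherwise.

In both cases $Q(M)$ is modular if $M$ is, and
$$!s=\bot\quad\text{whenever }1\not\le s.\tag{1}$$

**Lemma 1.** *$Q(M)$ satisfies the equations in $\cdot,\vee,1$ that occur among the axioms of $\mathsf L$.*

*Proof.* For $\mathsf{FL}_{ec}$, the inequality $x\le x^2$ is immediate.

In the integral case, some $\mathsf L$-algebra has an element $a\ne a^2$. Its $(\cdot,\vee,1)$-subalgebra $\{1,a,a^2,\dots\}$ maps onto the three-element Łukasiewicz chain $\{1,\frac12,0\}$. So that chain satisfies the equations.

For $m\in M$, map $Q(M)$ to this chain by sending $1$ to $1$, the elements $\le m$ to $0$, and all other elements to $\frac12$. These maps preserve $\cdot,\vee,1$ and separate points. ∎

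**Lemma 2 (gluing).** *Let $B$ be an $\mathsf L$-algebra. Suppose $g:B\to Q(M)$ preserves binary meets and satisfies $1\le g(1)$ and $g(b)g(c)\le g(bc)$. Put*
$$G=\{(b,s)\in B\times Q(M):s\le g(b)\},$$
*with componentwise $\wedge,\vee,\cdot,1$, with $0=(0,\bot)$, and with*
$$(b,s)\to(c,t)=\bigl(b\to c,\ (s\to t)\wedge g(b\to c)\bigr).$$
*Then $G$ is an $\mathsf L$-algebra, and the first projection is a homomorphism.*

*Proof.* The assumptions on $g$ make $G$ closed under the operations.

For $(a,r)\in G$, we have $(a,r)(b,s)\le(c,t)$ exactly when $a\le b\to c$ and $r\le s\to t$. The first condition already gives $r\le g(a)\le g(b\to c)$. This proves residuation.

Axioms in $\cdot,\vee,1$ hold componentwise, by Lemma 1. If $0$ is least in $B$, then $(0,\bot)$ is least in $G$. ∎

### 3.2 The rule

The variables are $p_1,\dots,p_5,q,x,y,z$. Put
$$n_i=p_i\to q,\qquad w=\bigvee_i n_i,\qquad h=\bigwedge_i n_i,\qquad h_j=\bigwedge_{i\ne j}n_i.$$
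Let $\chi=1$ in the integral case, and $\chi=h\wedge(w\to h^2)$ for $\mathsf{FL}_{ec}$. Put
$$e={!}\Bigl(\chi\wedge\bigvee_i p_i\Bigr),\qquad \widehat A=(A\wedge w)\vee ew,\qquad \mathbf t=(\widehat n_1,\dots,\widehat n_5).$$
The modular law is expressed by
$$\mu(x,y,z)=\bigl(x\wedge(y\vee(x\wedge z))\bigr)\to\bigl((x\wedge y)\vee(x\wedge z)\bigr).$$

Given lattice terms $u,v$ in five variables, let $\delta=u(\mathbf t)\to v(\mathbf t)$. The rule $R_{u,v}$ is
$$\frac{!\bigl(\mu(\widehat x,\widehat y,\widehat z)\wedge(!\delta\to e)\bigr)\ \le\ e}{\bigvee_j\bigl((e\to p_j)\vee(eh_j\to n_j)\bigr)}.$$

Theorem A follows from Freese's theorem and the next proposition.

**Proposition 3.** *$R_{u,v}$ is admissible in $\mathsf L$ if and only if $u\le v$ fails in some modular lattice.*

### 3.3 If $u\le v$ holds in all modular lattices, the rule is not admissible

There are finitely many triples $\theta_1,\dots,\theta_N$ of lattice terms in five variables, with $N\geq1$, that have the following property:

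> In every lattice, if $u(\mathbf a)\not\le v(\mathbf a)$, then the modular law fails at some triple $\theta_i(\mathbf a)$.

Otherwise compactness would give a tuple $\mathbf a$ that refutes $u\le v$ and generates a modular sublattice.

Put $c_i={!}\mu(\theta_i(\mathbf t))$. Define triples of formulas, componentwise, by
$$\tau_N=\theta_N(\mathbf t),\qquad \tau_i=\bigl(\theta_i(\mathbf t)\wedge(c_i\to\tau_{i+1})\bigr)\vee c_i\tau_{i+1}.$$
Let $\sigma$ send $(x,y,z)$ to $\tau_1$ and fix the other variables.

*The substitution $\sigma$ unifies the premise.* Suppose not. In the free algebra, the left side of the substituted premise then generates a filter omitting $e$. Extend it to a maximal filter omitting $e$, and pass to the quotient. There we have
$$1\le\mu(\widehat\tau_1),\qquad !\delta\le e,\qquad 1\not\le e.$$
By maximality, $!a\le e$ whenever $1\not\le a$. So each $c_i$ is either $1$ or at most $e$.

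All components of all $\theta_i(\mathbf t)$ lie in the interval $[ew,w]$, on which the operation $A\mapsto\widehat A$ is the identity. For $a,b$ in this interval,
$$(b\wedge(c\to a))\vee ca=\begin{cases}a&\text{if }c=1,\\ b&\text{if }c\le e.\end{cases}$$
The second case holds because $cb\le ew\le a$ and $ca\le ew\le b$.

Since $!\delta\le e$ and $1\not\le e$, we have $u(\mathbf t)\not\le v(\mathbf t)$. So the modular law fails at some $\theta_i(\mathbf t)$. For the least such $i$, the displayed identity gives $\widehat\tau_1=\theta_i(\mathbf t)$. This contradicts $1\le\mu(\widehat\tau_1)$.

*The conclusion, which $\sigma$ fixes, is not a theorem.* For each $j$, evaluate $p_j$ as $1$ and the other $p_i$ as the least element.

- In the integral case, use the two-element Boolean algebra and $q=0$.
- For $\mathsf{FL}_{ec}$, use the algebra $Q(\{a<\top\})$ and $q=a$.

In each case $e=1$, $h_j\not\le n_j$, and $1\not\le p_i$ for $i\ne j$. So every disjunct is refuted by one of these valuations.

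Both $\mathsf{IPC}$ and $\mathsf{FL}_{ec}$ have the disjunction property, by cut elimination. This settles the case of $\mathsf{FL}_{ec}$. In the integral case, the equations axiomatizing $\mathsf L$ hold in the two-element lattice, and hence in all Heyting algebras. Thus $\mathsf L\subseteq\mathsf{IPC}$, which settles that case too.

### 3.4 If $u\le v$ fails in a modular lattice, the rule is admissible

Let $M$ be a modular lattice generated by $m_1,\dots,m_5$, with $u(\mathbf m)\not\le v(\mathbf m)$. Since $M$ is finitely generated, it is bounded.

Let $\sigma$ be any substitution under which the conclusion is not a theorem. We refute the substituted premise. From now on, each formula of §3.2 denotes its image under $\sigma$.

Let $B$ be the free $\mathsf L$-algebra modulo ${\uparrow}e$. No disjunct of the conclusion is a theorem, so in $B$ we have
$$e=1,\qquad 1\not\le p_j,\qquad h_j\not\le n_j.$$
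Define $\gamma:B\to M$ by
$$\gamma(b)=\bigwedge\{m_j:h_j\not\le b\}.$$
This map preserves binary meets. Since $h_j\le n_i$ exactly when $i\ne j$, we have $\gamma(n_i)=m_i$.

We now define $g:B\to Q(M)$ satisfying the hypotheses of Lemma 2.

*Integral case.* Put $g(1)=1$, and $g(b)=\gamma(b)$ for $b\ne1$. Then $g$ preserves meets. Also $g(b)g(c)\le g(bc)$, because the left side is $\bot$ unless $b=1$ or $c=1$.

*Case $\mathsf{FL}_{ec}$.* Here $1\le h$ and $w\le h^2$ in $B$. Put
$$g(b)=\begin{cases}\gamma(b)&\text{if }h\le b,\\ 1&\text{if }1\le b\text{ and }h\not\le b,\\ \bot&\text{otherwise.}\end{cases}$$
Again $g$ preserves meets, and $1\le g(1)$. We check $g(b)g(c)\le g(bc)$.

- If either factor is $\bot$, there is nothing to prove.
- If $g(b)=1$, then $bc\ge c$. The case $g(c)=1$ is symmetric.
- If both factors lie in $M$, then $bc\ge h^2\ge w$, so $g(bc)=\top$.

In both cases $g(n_i)=m_i$. Form the algebra $G$ of Lemma 2, and evaluate each variable as the pair consisting of its class in $B$ and $\bot$. Every formula $A$ then has a value $([A],|A|)$, where $[A]$ is its class in $B$.

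We have $|p_i|\le g(p_i)$. So $|p_i|\in M$ in the integral case, and $|p_i|=\bot$ for $\mathsf{FL}_{ec}$. In both cases $|p_i|\to|q|\ge\top$ and $1\not\le\bigvee_i|p_i|$. By the definition of $\to$ in $G$ and by (1), it follows that
$$|n_i|=m_i,\qquad |e|=\bot,$$
whatever $\sigma$ is.

Consequently $e$ has value $(1,\bot)$, every $\widehat A$ has first coordinate $[w]$, and $\widehat n_i$ has value $([w],m_i)$. The elements of $G$ with first coordinate $[w]$ form a modular sublattice, so $1\le\mu(\widehat x,\widehat y,\widehat z)$ in $G$.

Moreover $u(\mathbf t)\not\le v(\mathbf t)$ in $G$, although the first coordinates agree. Hence $1\le[\delta]$ and $1\not\le|\delta|$. By (1), $!\delta$ has value $(1,\bot)$, which is the value of $e$.

The left side of the premise therefore has value $(1,1)$, and the right side has value $(1,\bot)$. So the premise is not a theorem. This proves Proposition 3 and Theorem A. ∎

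## 4. Smallest unprovable sequents

Without any form of contraction there is no idempotent operation $!$, and we need a different method.

We use the usual cut-free calculi for $\mathsf{FL}_e$, $\mathsf{FL}_w$ and $\mathsf{FL}_{ew}$, with identity axioms restricted to variables. Antecedents are sequences, or multisets when exchange is present. Cut is admissible. The *size* of a sequent is its number of occurrences of variables, constants and connectives. Every premise of a rule is smaller than its conclusion.

We write $\Delta\vdash A$ when $\Delta\Rightarrow A$ is provable. A *context* $C[\ ]$ is a sequent with a hole in its antecedent.

Let $\mathcal K$ be a class of sequents, and let $S$ be an unprovable member of $\mathcal K$ of least size. Given a decomposition $S=C[\Delta]$, say that $\Delta$ is *tight for* $A$ if $\Delta\vdash A$ and $C[\Delta']\in\mathcal K$ for every $\Delta'$ with $\Delta'\vdash A$.

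**Lemma 4.** *Let $S=C[\Delta]$, with $\Delta$ tight for $A$.*

1. *If $A=A_1\vee A_2$, then $\Delta$ is tight for $A_1$ or for $A_2$.*
2. *If $A=A_1A_2$, then $\Delta=\Delta_1,\Delta_2$ with each $\Delta_i$ tight for $A_i$.*
3. *If weakening is present, no proper subsequence of $\Delta$ proves $A$.*

*Proof.* For (1) and (2), consider the last rule of a cut-free proof of $\Delta\Rightarrow A$.

Suppose it is a left rule, including left weakening. Its premises have the form $\Delta'\Rightarrow A$ with $\Delta'$ smaller than $\Delta$, apart from the side premise of a division rule. Each $C[\Delta']$ lies in $\mathcal K$ and is smaller than $S$, so it is provable. The same rule, with the same side premise, then proves $S$. This is a contradiction.

Suppose it is right weakening. Then $\Delta\vdash0$ and $C[0]$ is provable, so again $S$ is provable.

The last rule is therefore the right rule for $A$, and its premises inherit tightness.

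For (3), suppose a proper subsequence $\Delta'$ proves $A$. Then $C[\Delta']$ is provable by minimality, and $S$ follows by weakening. ∎

**Lemma 5.** *Let $S=C[\Delta]$. Suppose $C[A]$ is provable, and $C'[\Delta]\in\mathcal K$ for every context $C'$ such that $C'[A]$ is provable.*

1. *If $A=A_1\wedge A_2$, then $C[A_1]$ or $C[A_2]$ is provable.*
2. *If $A=B/E$, then $C[\ ]=C'[[\ ],\Pi]$, where $\Pi\vdash E$ and $C'[B]$ is provable. The symmetric statement holds for $E\backslash B$.*

*Proof.* Consider the last rule of a cut-free proof of $C[A]$. If it introduces the displayed $A$ by weakening, then $S$ is provable by weakening.

Suppose the displayed $A$ is a side formula. Replace that occurrence by $\Delta$ throughout the inference. The result is an inference with conclusion $S$. Each premise is either unchanged or a member of $\mathcal K$ smaller than $S$. So $S$ is again provable.

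The last rule is therefore the left rule for $A$. ∎

Parts (1) and (2) of Lemma 4 also hold for $\mathsf{MALL}$, with or without weakening. Read $\Delta\Rightarrow A$ as the one-sided sequent $\Rightarrow\Delta^\perp,A$, and count literals as having size one. Write $S$ as $\Delta,\Sigma\Rightarrow D$.

If $A$ is a side formula of the last inference, replace it by $\Sigma^\perp,D$. The changed premises are smaller members of $\mathcal K$, so $S$ is provable. If $A$ is introduced by weakening, $S$ is provable directly. So the last rule again introduces the main connective of $A$.

## 5. Proof of Theorem B

A *tile system* is a finite set $T$ with relations $H,V\subseteq T^2$. A *periodic tiling* is a map $f:(\mathbb Z/N)^2\to T$, for some $N\ge1$, such that for all $n,m$,
$$(f(n,m),f(n+1,m))\in H,\qquad (f(n,m),f(n,m+1))\in V.$$
Gurevich and Koryakov [10] proved that the existence of a periodic tiling is undecidable. We may assume $|T|\ge2$.

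Use variables $a,a',s,s',b,b',t,t'$, and $x_c,x'_c$ for $c\in T$. The premises of our rule are
$$as\le as',\qquad a's'\le a's,\qquad bt\le bt',\qquad b't'\le b't,$$
$$ab=\bigvee_c x_c,\qquad a'b'=\bigvee_c x'_c.$$
Its conclusion is $W\le D$, where $W=aa's\,bb't$ and
$$D=\bigvee_{c\ne d}x'_cx_d\,st\ \vee\bigvee_{(c,d)\notin H}x'_cx_d\,s't\ \vee\bigvee_{(c,d)\notin V}x'_cx_d\,st'.$$

We show that, in each of the four logics, this rule is inadmissible exactly when a periodic tiling exists.

### 5.1 From a substitution to a tiling

Fix a unifier of the premises under which $W\nvdash D$, and suppress it from the notation. The premises give
$$aa's=aa's',\qquad bb't=bb't'.$$

Let $\mathcal K$ consist of the sequents $\Gamma\Rightarrow D$ with $\Gamma\vdash W$. Choose a smallest unprovable member $\Gamma\Rightarrow D$.

Write $+$ for multiset union. Whenever $\Gamma=\Delta_1+\dots+\Delta_r$, with $\Delta_i\vdash A_i$ and $A_1\cdots A_r\vdash W$, each $\Delta_i$ is tight for $A_i$. This justifies every use of Lemma 4 below.

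First split
$$\Gamma=(\alpha_0+\alpha'_0+\sigma_0)+(\beta_0+\beta'_0+\tau_0),$$
where the six parts prove $a,a',s,b,b',t$ respectively. Using $as\le as'$ and $a's'\le a's$ alternately, obtain splittings
$$\alpha_n+\sigma_n=\alpha_{n+1}+\sigma'_n,\qquad \alpha'_n+\sigma'_n=\alpha'_{n+1}+\sigma_{n+1}$$
for all $n\ge0$, where $\alpha_n,\alpha'_n,\sigma_n,\sigma'_n$ prove $a,a',s,s'$ respectively.

Both $\alpha_n+\alpha'_n+\sigma_n$ and $\alpha_{n+1}+\alpha'_n+\sigma'_n$ equal the first bracket of $\Gamma$. In the same way, construct $\beta_m,\beta'_m,\tau_m,\tau'_m$ from the second bracket.

For all $n,m$, the multiset $\alpha_n+\beta_m$ is tight for $\bigvee_c x_c$. So it proves $x_{f(n,m)}$ for some tile $f(n,m)$. Choose this tile to depend only on the pair $(\alpha_n,\beta_m)$. Similarly, $\alpha'_n+\beta'_m$ proves some $x'_{g(n,m)}$.

Regrouping $\Gamma$ in three ways shows that it proves each of
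$$x'_{g(n,m)}x_{f(n,m)}\,st,\qquad x'_{g(n,m)}x_{f(n+1,m)}\,s't,\qquad x'_{g(n,m)}x_{f(n,m+1)}\,st'.$$
Since $\Gamma\nvdash D$, we get $g=f$, and $f$ respects $H$ and $V$.

The multiset $\Gamma$ has finitely many submultisets, so each of the sequences $(\alpha_n)$ and $(\beta_m)$ repeats a value. Restricting $f$ to the rectangle between these repetitions gives a tiling of a torus, and hence a periodic tiling.

### 5.2 From a tiling to a substitution

Let $f$ be a tiling of period $N$, with residues represented by $I=\{0,\dots,N-1\}$. We first solve the premises in finite sets of integer vectors, reading product as sumset and join as union.

Put $I^+=I\cup\{N+1\}$. In $\mathbb Z^2$, define
$$U=[-N,N+1]^2,\qquad J=U\setminus(-I)^2,\qquad A=I^+\times\{0\},\qquad A'=\{0\}\times I^+,$$
$$S=J\cup\{(-n,-n):n\in I\},\qquad S'=J\cup\{(-((n+1)\bmod N),-n):n\in I\}.$$

We claim that $A+S=A+S'=A+U$. It suffices to show that each point $(l-n,-n')$, with $l\in I^+$ and $n,n'\in I$, belongs to both $A+S$ and $A+S'$.

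- If $l>n$, the point lies in $J\subseteq A+J$.
- If $l<n$, it equals $(l-n+N,0)+(-N,-n')\in A+J$.
- If $l=n$, use that each of $S,S'$ contains a point $(-n'',-n')$ with $n''\in I$.

Both $S$ and $S'$ also meet every column of $(-I)^2$. So the symmetric argument gives $A'+S=A'+S'$.

Now work in $\mathbb Z^2\times\mathbb Z^2$. Assign $A,A',S,S'$ in the first factor to $a,a',s,s'$, and in the second factor to $b,b',t,t'$. For $c\in T$, let
$$P_c=\{(n,m)\in(I^+)^2: N+1\in\{n,m\}\text{ or }f(n,m)=c\}.$$
The extra index $N+1$ serves only to make each $P_c$ nonempty. Assign $\{(n,0,m,0):(n,m)\in P_c\}$ to $x_c$, and $\{(0,n,0,m):(n,m)\in P_c\}$ to $x'_c$.

All premises hold, and the set assigned to $W$ contains the origin.

The set assigned to $D$ does not contain the origin. Suppose that $(0,n',0,m')$ from $x'_c$ and $(n,0,m,0)$ from $x_d$ occur in a zero sum. Then $(-n,-n')$ and $(-m,-m')$ lie in $U$. So all four indices lie in $I$, and neither point lies in $J$. Hence $c=f(n',m')$ and $d=f(n,m)$. In the three kinds of disjunct of $D$, the pair $(n,m)$ is respectively
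$$(n',m'),\qquad(n'+1,m'),\qquad(n',m'+1)$$
modulo $N$. Each case contradicts the condition on $(c,d)$.

It remains to turn these sets into formulas. Choose a linear map $\lambda:\mathbb Z^4\to\mathbb Z$ that vanishes nowhere on the finite set assigned to $D$. Choose $K\ge1$ bounding $|\lambda|$ on the sets assigned to variables. Give $x_c,x'_c$ degree $2$ and the other variables degree $1$, so that every inequality in the rule is homogeneous.

For a variable of degree $r$ with assigned set $Z$, substitute
$$\bigvee_{z\in Z}p^{\,rK+\lambda(z)}q^{\,rK-\lambda(z)}.$$
Product is commutative and distributes over join, so the premises become theorems of $\mathsf{FL}_e$.

The monomial $p^{6K}q^{6K}$ proves the substituted $W$. The substituted $D$ is equivalent to a join of monomials of total degree $12K$, all different from $p^{6K}q^{6K}$.

In each of the four calculi, a multiset of variables can prove a join of monomials only if one of those monomials divides its product. This follows by induction on cut-free proofs. So the substituted conclusion is not a theorem. ∎

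## 6. Proof of Theorem C

Without exchange, the regrouping in §5.1 is unavailable. Instead we slide a window along a smallest unprovable sequent.

### 6.1 A problem about words

**Lemma 6.** *From a deterministic Turing machine one can compute a finite alphabet $\Sigma$, subsets $I,F\subseteq\Sigma$, and relations $H,V\subseteq\Sigma^2$, with $H$ irreflexive, such that the following hold.*

1. *If the machine halts on blank tape, there are an infinite word $c_1c_2\cdots$, an even $N\ge4$, and $L\ge2$ with $c_1,\dots,c_{N+2}\in I$ and $c_L\in F$. All consecutive pairs of letters lie in $H$, and all pairs at distance $N-1$, $N$ or $N+1$ lie in $V$.*
2. *Suppose there are a word $c_1\cdots c_L$ and an even $N\ge2$ with $c_j\in I$ for $j\le\min(N,L)$ and $c_L\in F$. Suppose also that all consecutive pairs lie in $H$ and all pairs at distance $N$ lie in $V$. Then the machine halts.*

*Proof.* Assume that the tape is one-way infinite and that the head never leaves it on the left. As *symbols*, use the tape symbols, the state–symbol pairs, a wall $\S$, and a filler $\#$. Write $\square$ for the blank and $\iota$ for the initial state scanning a blank.

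For $y\ne\#$, let $\phi(x,y,z)\ne\#$ be the usual next content of a cell $y$ with neighbours $x,z$. Walls and halted heads remain unchanged. A head that moves into a wall disappears.

The letters of $\Sigma$ are tuples $(x,y,z,\epsilon)$ of three symbols and a parity bit. The set $I$ consists of the letters with $y=\#$. The set $F$ consists of those in which $y$ carries the halting state. The relation $H$ relates $(x,y,z,\epsilon)$ to every $(y,z,z',1-\epsilon)$.

The relation $V$ relates $(x,y,z,\epsilon)$ to $(x',y',z',\epsilon')$ when one of the following holds:

- $\epsilon\ne\epsilon'$;
- $y\ne\#$ and $y'=\phi(x,y,z)$;
- $y=\#$ and $x'y'\in\{\#\#,\ \#\S,\ \S\iota,\ \iota\square,\ \square\square\}$.

For (1), choose an even $N\ge4$ larger than the space used by the machine. Let $y_0=\dots=y_{N+2}=\#$. Continue with the successive configurations on $N-1$ cells, each preceded by $\S$. Take $c_j=(y_{j-1},y_j,y_{j+1},j\bmod2)$.

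For (2), let $y_j$ be the middle symbol of $c_j$. The first position $j_0$ with $y_{j_0}\ne\#$ exceeds $N$. The third clause of $V$ forces the block of length $N$ starting there to be $\S\iota\square\cdots\square$, as far as the word extends. The second clause forces each later block to be the next configuration, until the head possibly disappears for good. Since $y_L$ carries the halting state, the machine halts. ∎

### 6.2 The rule

Use variables $y,d,d',\ell,r$, and $p_c$ for $c\in\Sigma$. Put $a=\bigvee_c p_c$ and $X=aya^3$. The conclusion is $X\le d$. The premises are
$$ay=ya,\qquad d=(d'/a)\wedge r,\qquad d=(a\backslash d')\wedge\ell,\tag{2}$$
$$p_cp_{c'}ya^2\le d\quad\text{for }(c,c')\notin H,\qquad p_c\,y\,p_{c'}\le d\quad\text{for }(c,c')\notin V,\tag{3}$$
$$X\wedge p_c\le\ell\quad\text{for }c\notin I,\qquad p_c\,ya^3\le r\quad\text{for }c\notin F.\tag{4}$$

We show that this rule is inadmissible in $\mathsf{FL}_w$ exactly when the machine halts.

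### 6.3 If the machine halts, the rule is inadmissible

Take the word, $N$ and $L$ from Lemma 6(1), and put $h=L-1$. Fix the variables $p_c$ and substitute $a^{N-2}$ for $y$. Let $Z$ be the join of the following formulas:

- $a^iAa^j$, where $i+j=h$ and $A$ is a left side in (3);
- $Aa^h$, where $A\le\ell$ is a premise in (4);
- $a^hA$, where $A\le r$ is a premise in (4).

Substitute
$$d\mapsto\bigwedge_{i+j=h}a^i\backslash Z/a^j,\qquad d'\mapsto\bigwedge_{i+j=h-1}a^i\backslash Z/a^j,\qquad \ell\mapsto Z/a^h,\qquad r\mapsto a^h\backslash Z.$$
All premises follow from the residuation laws. The conclusion would imply $Xa^h\le Z$.

To refute this, use the $\mathsf{FL}_w$-algebra of languages over $\Sigma$ that are closed under inserting letters. Its product is concatenation, its unit is $\Sigma^*$, and $0=\varnothing$. Interpret $p_c$ as $\Sigma^*c\Sigma^*$. Then $a^i$ is the set of words of length at least $i$.

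The word $\omega=c_1\cdots c_{h+N+2}$ belongs to $Xa^h$. For $i+j=h$, it belongs to $a^iAa^j$ exactly when $c_{i+1}\cdots c_{i+N+2}\in A$.

A word of length $N+2$ in $p_cp_{c'}a^N$ begins with $cc'$. A word of that length in $p_ca^{N-2}p_{c'}$ contains $c$ and $c'$ at distance $N-1$, $N$ or $N+1$. So $\omega$ lies in no disjunct coming from (3).

It lies in no disjunct coming from (4), because $c_1,\dots,c_{N+2}\in I$ and $c_{h+1}\in F$. Thus $\omega\notin Z$.

### 6.4 If the rule is inadmissible, the machine halts

Fix a unifier under which $X\nvdash d$, and suppress it from the notation.

The formula $a$ is not a theorem. Otherwise some $p_c$ would be a theorem, by the disjunction property. Since $(c,c)\notin H$, we would get $X\le ya^2\le p_cp_cya^2\le d$.

Let $\mathcal K$ consist of the sequents $C[\Delta]$ such that either

- $\Delta\vdash X$ and $C[d]$ is provable, or
- $\Delta\vdash aX$ and $C[d']$ is provable.

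This class contains $X\Rightarrow d$. Let $S$ be a smallest unprovable member. An interval $\Delta$ of its antecedent that satisfies the first condition is a *window*.

A *token* is an interval that proves $a$ and has no proper subinterval proving $a$. Tokens are nonempty, and a token is determined by either endpoint. By Lemma 4(3), every interval tight for $a$ is a token.

**Moving a window.** Let $S=C[\Delta]$ with $\Delta$ a window. By (2) and Lemma 5, either $C[r]$ is provable, or
$$S=C'[\Delta,\rho],\qquad \rho\vdash a,\qquad C'[d']\text{ is provable}.$$
In the second case, since $Xa=aX$, the interval $\rho$ is tight for $a$ and the interval $\Delta,\rho$ is tight for $aX$. Lemma 4 gives
$$\Delta,\rho=\lambda,\Delta'$$
with $\lambda$ a token and $\Delta'\vdash X$. Since $ad\le d'$, the sequent $C'[\lambda,d]$ is provable. So $\Delta'$ is a window, and both endpoints have moved right by one token.

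Symmetrically, a window can move left unless $C[\ell]$ is provable.

The antecedent is finite. So we can move left until the context accepts $\ell$, and then move right until it accepts $r$. This gives successive windows $\Delta_1,\dots,\Delta_L$. Since $S$ is unprovable,
$$\Delta_j\nvdash d\ \text{ for all }j,\qquad \Delta_1\nvdash\ell,\qquad \Delta_L\nvdash r.\tag{5}$$

**Comparing the two ends.** The tokens entering on the right need not coincide with those later leaving on the left, but the two sequences interleave.

Number the gaps of the antecedent from left to right. Let $\nu(i)$ be the least $j$ such that the interval $[i,j]$ proves $a$, or $\infty$ if there is none. Put $\nu(\infty)=\infty$. Weakening makes $\nu$ monotone, and $\nu(i)>i$ for finite $i$.

Let $s_1$ be the left endpoint of $\Delta_1$, and put $s_{j+1}=\nu(s_j)$ and $\lambda_j=[s_j,s_{j+1}]$. For $j\le L$, the window $\Delta_j$ begins at $s_j$. By Lemma 4, it consists of $\lambda_j$, then an interval proving $y$, then three tokens. Let $u_j$ be the left endpoint of this last group of three.

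Then $\Delta_j$ ends at $\nu^3(u_j)$. Since tokens are determined by their right endpoints, $u_{j+1}=\nu(u_j)$.

As $s_2\le u_1$, there is $n\ge2$ with $s_n\le u_1<s_{n+1}$. Monotonicity gives
$$s_{n+j-1}\le u_j\le s_{n+j},\qquad\text{and hence}\qquad s_{n+j+2}\le\nu^3(u_j).$$
So both $\lambda_{j+n}$ and $\lambda_{j+n+1}$ lie within the last three tokens of $\Delta_j$. Let $N$ be the even member of $\{n,n+1\}$.

**Reading the word.** For $j\le L$, Lemma 4(1) gives a letter $c_j$ with $\lambda_j\vdash p_{c_j}$. Using Lemma 4, the equality $X=a^2ya^2$, and weakening, we obtain
$$\Delta_j\vdash p_{c_j}p_{c_{j+1}}ya^2\quad(j<L),\qquad \Delta_j\vdash p_{c_j}\,y\,p_{c_{j+N}}\quad(j+N\le L),$$
$$\Delta_1\vdash X\wedge p_{c_j}\quad(j\le\min(N,L)),\qquad \Delta_L\vdash p_{c_L}ya^3.$$
By (3), (4) and (5), the word $c_1\cdots c_L$ satisfies the hypotheses of Lemma 6(2). So the machine halts. ∎

## 7. Proof of Theorem D

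Let $\mathsf{FL}\subseteq\mathsf L\subseteq\mathsf{RW}^t$.

Halting of deterministic two-counter machines started with zero counters is undecidable [17]. So it is also undecidable whether such a machine visits only finitely many configurations: if it does, simulating it until it halts or repeats decides halting.

We construct inequalities that are unifiable in $\mathsf L$ exactly when the machine visits finitely many configurations.

Define the variable-free formulas
$$P=0\wedge0^2,\qquad Q=0\wedge0^3,\qquad R=P\wedge Q,\qquad E=R\vee PR\vee RQ.$$
Use variables $w,w_1,w_2$, and $x_s$ for each state $s$. Let $s_0$ be the initial state. Include the inequalities
$$w\le1\vee Pw\vee wQ,\qquad w_1\le1\vee w_1Q,\qquad w_2\le1\vee Pw_2,$$
$$1\le x_{s_0},\qquad x_s\le w\vee E\quad\text{for all }s.$$
For each non-halting state $s$, add the inequality corresponding to its instruction.

| Instruction at $s$ | Inequality |
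|---|---|
| Increment counter 1 and go to $s'$ | $Px_s\le x_{s'}\vee E$ |
| Increment counter 2 and go to $s'$ | $x_sQ\le x_{s'}\vee E$ |
| If counter 1 is zero go to $s'$; otherwise decrement it and go to $s''$ | $x_s\le(w_1\wedge x_{s'})\vee Px_{s''}\vee E$ |
| The same test for counter 2 | $x_s\le(w_2\wedge x_{s'})\vee x_{s''}Q\vee E$ |

**Finitely many configurations give a unifier.** Suppose the counters never exceed $n$. For $x_s$, substitute the join of $R$ and all $P^iQ^j$ such that $(s,i,j)$ occurs in the run. Also substitute
$$w\mapsto\bigvee_{i,j\le n}P^iQ^j,\qquad w_1\mapsto\bigvee_{j\le n}Q^j,\qquad w_2\mapsto\bigvee_{i\le n}P^i.$$
Checking one disjunct at a time shows that all the inequalities hold in $\mathsf{FL}$.

**A unifier gives finitely many configurations.** Let $M$ be the free commutative monoid on $u,v$, and let $Z=\{u,u^2,v,v^3\}$. For $X,Y\subseteq M$, write $X\to Y=\{m:Xm\subseteq Y\}$.

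By the Chu construction [1], the pairs $(X,X')$ of subsets of $M$ with $XX'\subseteq Z$ form an involutive commutative residuated lattice. Its constants are $1=(\{1\},Z)$ and $0=(Z,\{1\})$, and its operations are
$$\begin{aligned}
(X,X')\vee(Y,Y')&=(X\cup Y,\ X'\cap Y'),\\
(X,X')\wedge(Y,Y')&=(X\cap Y,\ X'\cup Y'),\\
(X,X')\cdot(Y,Y')&=(XY,\ (X\to Y')\cap(Y\to X')),\\
(X,X')\to(Y,Y')&=((X\to Y)\cap(Y'\to X'),\ XY').
\end{aligned}$$
The lattice is distributive, so this algebra validates $\mathsf L$. The first components of $P,Q,E$ are $\{u^2\},\{v^3\},\varnothing$ respectively.

Call a subset of $M$ *tame* if it is the union of a finite set and a possibly empty monoid ideal. Tame sets are closed under union, intersection and product. They are also closed under $\to$. Indeed, $\{m\}\to Y$ is tame when $Y$ is, and $X\to Y$ is an ideal when $X$ is. Also, $\to$ turns unions in its first argument into intersections.

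Take a unifier and evaluate all variables in its formulas as $1$. Both components of every formula are then tame. Taking first components gives tame sets $W,W_1,W_2,X_s$ that satisfy our inequalities as inclusions.

Induction on degree gives
$$W\subseteq\{u^{2i}v^{3j}:i,j\ge0\},\qquad W_1\subseteq\{v^{3j}:j\ge0\},\qquad W_2\subseteq\{u^{2i}:i\ge0\}.$$
So $W$ contains no nonempty ideal, and is therefore finite. Every $X_s\subseteq W$ is finite too.

We claim that $u^{2i}v^{3j}\in X_s$ for every configuration $(s,i,j)$ of the run. This holds initially and is preserved by increments. Consider a test of counter 1.

- If $i=0$, the monomial is not in $u^2X_{s''}$. So it lies in $X_{s'}$.
- If $i>0$, it is not in $W_1$. So it lies in $u^2X_{s''}$, and $u^{2(i-1)}v^{3j}\in X_{s''}$.

Counter 2 is symmetric. This proves the claim, so the run visits finitely many configurations.

Unifiability in $\mathsf L$ is therefore undecidable. Finally, a finite set of premises has no unifier exactly when the rule from those premises to a fresh variable is admissible. ∎

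## 8. Consequences and remaining questions

A *basis* is a set of admissible rules from which, together with the logic, all admissible rules are derivable.

**Corollary 7.** *Let $\mathsf L$ be one of $\mathsf{FL}$, $\mathsf{FL}_e$, $\mathsf{FL}_w$, $\mathsf{FL}_{ec}$, $\mathsf{FL}_{ew}$, $\mathsf{FL}^k_{ew}$ with $k\ge2$, or $\mathsf{MALL}$ with or without weakening.*

1. *The admissible rules of $\mathsf L$ have no recursively enumerable basis, and in particular no finite basis.*
2. *The free $\mathsf L$-algebra on countably many generators has a decidable equational theory but an undecidable quasi-equational theory.*

*Proof.* These logics are decidable [3, 7, 15]. So the inadmissible rules are recursively enumerable, by searching through substitutions. A recursively enumerable basis would make the admissible rules recursively enumerable too, and admissibility would be decidable. Part (2) restates the theorems algebraically. ∎

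For $k\ge2$, therefore, no theory of canonical rules for $\mathsf{FL}^k_{ew}$ can yield a decision procedure for admissibility or an effective basis. This is so even though canonical formulas axiomatize every extension of $\mathsf{FL}^k_{ew}$ [2].

The arguments do not settle admissibility in the prelinear logic $\mathsf{MTL}$, in purely implicational logics such as $\mathsf{BCK}$, or in proper structural extensions of $\mathsf{FL}_{ew}$ that are not $k$-potent for any $k$.

## References

1. M. Barr, *∗-Autonomous Categories*, with an appendix by P.-H. Chu, Lecture Notes in Mathematics 752, Springer, 1979.
2. N. Bezhanishvili, N. Galatos, L. Spada, Canonical formulas for $k$-potent commutative, integral, residuated lattices, *Algebra Universalis* 77 (2017).
3. W. J. Blok, C. J. van Alten, The finite embeddability property for residuated lattices, pocrims and BCK-algebras, *Algebra Universalis* 48 (2002).
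4. A. V. Chagrov, A decidable modal logic with the undecidable admissibility problem for inference rules, *Algebra and Logic* 31 (1992).
5. K. Chvalovský, R. Horčík, Full Lambek calculus with contraction is undecidable, *J. Symbolic Logic* 81 (2016).
6. R. Freese, Free modular lattices, *Trans. Amer. Math. Soc.* 261 (1980).
7. N. Galatos, P. Jipsen, T. Kowalski, H. Ono, *Residuated Lattices: An Algebraic Glimpse at Substructural Logics*, Elsevier, 2007.
8. S. Ghilardi, Unification in intuitionistic logic, *J. Symbolic Logic* 64 (1999).
9. H. Gimbert, Distributed asynchronous games with causal memory are undecidable, *Logical Methods in Computer Science* 18(3) (2022).
10. Yu. Gurevich, I. Koryakov, Remarks on Berger's paper on the domino problem, *Siberian Math. J.* 13 (1972).
11. R. Horčík, K. Terui, Disjunction property and complexity of substructural logics, *Theoret. Comput. Sci.* 412 (2011).
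12. R. Iemhoff, On the admissible rules of intuitionistic propositional logic, *J. Symbolic Logic* 66 (2001).
13. E. Jeřábek, Canonical rules, *J. Symbolic Logic* 74 (2009).
14. E. Jeřábek, Admissible rules of Łukasiewicz logic, *J. Logic Comput.* 20 (2010).
15. P. Lincoln, J. Mitchell, A. Scedrov, N. Shankar, Decision problems for propositional linear logic, *Ann. Pure Appl. Logic* 56 (1992).
16. G. Metcalfe, C. Röthlisberger, Admissibility in finitely generated quasivarieties, *Logical Methods in Computer Science* 9(2) (2013).
17. M. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967.
18. J. B. Nation, G. Paolini, Elementary properties of free lattices II: Decidability of the universal theory, arXiv:2504.09128.
19. P. Pawlowski, Unification for modal logic K is undecidable. A short note, arXiv:2612.01898.
20. V. V. Rybakov, *Admissibility of Logical Inference Rules*, Elsevier, 1997.
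21. F. Wolter, M. Zakharyaschev, Undecidability of the unification and admissibility problems for modal and description logics, *ACM Trans. Comput. Logic* 9 (2008).
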